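\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\even}{{\bar 0}}
\newcommand{\odd}{{\bar 1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Supercharacters via Gelfand's trick]
{Supercharacters of queer Lie superalgebras via Gelfand's trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng deduced from Brundan's Kazhdan--Lusztig theory that a non-trivial
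finite-dimensional irreducible $\mathfrak q(n)$-module has no non-zero
$\gl(n)$-invariants, and hence has supercharacter zero. We give a short
elementary proof. Gelfand's trick shows that certain odd trace operators
anticommute on the invariants, and classical invariant theory shows that a
vector killed by all of them spans a trivial module.
\end{abstract}

\subjclass[2020]{17B10, 17B35}

\maketitle

\section{Introduction}

Throughout, $\G=\G_\even\oplus\G_\odd$ stands for the queer Lie superalgebra
$\mathfrak q(n)$, so that $\G_\even\cong\gl(n)$. Suppose that a $\G$-module
$M=M_\even\oplus M_\odd$ is a direct sum of finite-dimensional weight spaces
$M_\mu$ for the diagonal matrices in $\G_\even$. Its character is
$\ch M=\sum_\mu(\dim M_\mu)e^\mu$, and its supercharacter is
\[
\sch M=\ch M_\even-\ch M_\odd .
\]

The characters of the finite-dimensional irreducible $\G$-modules are
intricate \cite{PS,Br}. For supercharacters, Gorelik, Grantcharov and
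Mazorchuk predicted a simple answer (see \cite[Conjecture 1.1]{Ch}).

\begin{conjecture}\label{conj}
An irreducible highest weight $\G$-module with non-zero highest weight has
supercharacter zero.
\end{conjecture}

Cheng settled the finite-dimensional case by establishing the following three
statements, which we prove anew in this note.

\begin{thm}[{\cite[Theorem 1.2]{Ch}}]\label{thm:sch}
Every non-trivial finite-dimensional irreducible $\G$-module $L$ satisfies
$\sch L=0$.
\end{thm}

A completely reducible finite-dimensional $\G_\even$-module is determined by
its character, so this can be restated as follows.

\begin{cor}[{\cite[Corollary 1.3]{Ch}}]
For such $L$, the $\G_\even$-modules $L_\even$ and $L_\odd$ are isomorphic.
\end{cor}

Theorem \ref{thm:sch} follows quickly from the main theorem, which concerns
restriction to the even part.

\begin{thm}[{\cite[Theorem 1.4]{Ch}}]\label{thm:main}
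Every non-trivial finite-dimensional irreducible $\G$-module $L$ satisfies
$L^{\G_\even}=0$. Equivalently, no $\G_\even$-composition factor of $L$ is
trivial.
\end{thm}

The proof in \cite{Ch} counts trivial $\G_\even$-constituents in Euler
characteristics, whose characters are multiples of Schur $P$-Laurent
polynomials. It then passes to irreducible modules by means of the main theorem
of Brundan's Kazhdan--Lusztig theory \cite{Br}. We know of no other proof of
Theorem \ref{thm:main} in the literature. The vanishing of the superdimension
of $L$ can also be read off from the later computation of the Duflo--Serganova
functor on irreducible modules by Gorelik and Sherman \cite{GS}; see
\cite[Section 1.3]{GSS}.

Our proof uses only the Poincar\'e--Birkhoff--Witt (PBW) theorem, Weyl's
complete reducibility theorem and Schur--Weyl duality for $\gl(n)$. It needs
neither character formulas nor the classification of the irreducible
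$\G$-modules. In Section \ref{sec:prelim} we show that the invariants in the
exterior algebra of $\G_\odd$ are generated by traces of odd degree, and that
the lifts of these traces to $U(\G)$ anticommute on $L^{\G_\even}$. If
$L^{\G_\even}\neq0$, they therefore have a common null vector there. In Section
\ref{sec:proofs} we show that this vector is killed by all of $\G$.

Both ingredients are classical, and our contribution is to combine them. Lemma
\ref{lem:inv} is a well-known fact of invariant theory; see \cite{Pr,It}. Lemma
\ref{lem:gelfand} is Gelfand's anti-involution argument for symmetric pairs
\cite{Ge}, in its usual enveloping algebra form and with signs inserted. The
pair $(\G,\G_\even)$ has been studied as a symmetric pair, together with its
invariant differential operators, by Sherman \cite{Sh1,Sh2}. We prove both
lemmas in full.

\subsection*{Notation}
The ground field is $\C$. All $\G$-modules and their submodules are
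$\Z_2$-graded, and $|u|$ is the parity of a homogeneous element $u$. A module
is trivial if it is one-dimensional, of either parity, with zero action. We
write $M^{\G_\even}$ for the space of vectors of $M$ killed by $\G_\even$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The queer Lie superalgebra}\label{sec:queer}
The spaces $\G_\even$ and $\G_\odd$ have bases $\{e_{ij}\}$ and
$\{\bar e_{ij}\}$, $1\le i,j\le n$. The $e_{ij}$ are the matrix units of
$\gl(n)$, and
\[
[e_{ij},\bar e_{kl}]=\delta_{jk}\bar e_{il}-\delta_{il}\bar e_{kj},\qquad
[\bar e_{ij},\bar e_{kl}]=\delta_{jk}e_{il}+\delta_{il}e_{kj}.
\]
In particular $\G_\odd\cong\End(\C^n)$ as a $\G_\even$-module, and
$\bar e_{ii}^{\,2}=e_{ii}$ in $U:=U(\G)$.

The central element $\sum_i e_{ii}$ acts by a scalar on each finite-dimensional
irreducible $\G$-module, and by zero on $\G_\odd^{\otimes k}$ and on the
exterior power $\Lambda^k\G_\odd$ of the ordinary vector space $\G_\odd$. By
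Weyl's theorem all of these are completely reducible over $\G_\even$. Recall
that a completely reducible $\G_\even$-module $M$ satisfies
$M^{\G_\even}\cap\G_\even M=0$, and that $M^{\G_\even}$ maps onto the
invariants of any quotient of $M$.

\subsection{Invariants in the exterior algebra}
By Schur--Weyl duality \cite[Section 4.2]{GW}, the endomorphisms of
$(\C^n)^{\otimes k}$ commuting with $\gl(n)$ are spanned by the permutations of
the factors. In other words, $(\G_\odd^{\otimes k})^{\G_\even}$ is spanned by
\[
T_\sigma=\sum_{i_1,\dots,i_k}
\bar e_{i_1i_{\sigma(1)}}\otimes\cdots\otimes\bar e_{i_ki_{\sigma(k)}},
\qquad\sigma\in\mathfrak S_k .
\]
For the cycle $\sigma=(1\,2\,\cdots\,r)\in\mathfrak S_r$, the images of
$T_\sigma$ in $\Lambda^r\G_\odd$ and in $U$ are
\[
t_r=\sum_{i_1,\dots,i_r}
\bar e_{i_1i_2}\wedge\bar e_{i_2i_3}\wedge\cdots\wedge\bar e_{i_ri_1},
\qquad
c_r=\sum_{i_1,\dots,i_r}\bar e_{i_1i_2}\bar e_{i_2i_3}\cdots\bar e_{i_ri_1}.
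\]
Thus $c_r$ commutes with $\G_\even$, and it is odd when $r$ is odd.

\begin{lem}\label{lem:inv}
For $k\ge1$, the space $(\Lambda^k\G_\odd)^{\G_\even}$ is spanned by the
products $t_{r_1}\wedge\cdots\wedge t_{r_s}$ with $r_1+\dots+r_s=k$ and all
$r_j$ odd.
\end{lem}

\begin{proof}
This space is spanned by the images of the $T_\sigma$. Grouping the factors
according to the cycles of $\sigma$, we see that the image of $T_\sigma$ is
$\pm t_{r_1}\wedge\cdots\wedge t_{r_s}$, where the $r_j$ are the cycle lengths.
Moving the first factor in each term of $t_r$ to the end gives
$t_r=(-1)^{r-1}t_r$, so $t_r=0$ for even $r$.
\end{proof}

\subsection{Gelfand's trick}
Let $\tau\colon U\to U$ be the composite of the antipode and the parity
automorphism. It is the linear map with $\tau(1)=1$ and
\[
\tau|_{\G_\even}=-\mathrm{id},\qquad \tau|_{\G_\odd}=\mathrm{id},\qquad
\tau(uw)=(-1)^{|u||w|}\tau(w)\tau(u).
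\]

\begin{lem}\label{lem:gelfand}
Let $L$ be a finite-dimensional irreducible $\G$-module, and let $a,b\in U$ be
odd elements commuting with $\G_\even$. Then $a$ and $b$ preserve
$L^{\G_\even}$, and $ab+ba$ acts on it by zero.
\end{lem}

\begin{proof}
Put $J=\G_\even U+U\G_\even$, so that $\tau(J)\subseteq J$. By the PBW theorem,
$U$ is spanned modulo $U\G_\even$ by $1$ and the alternating sums
\[
\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(k)},
\qquad k\ge1,\quad x_1,\dots,x_k\in\G_\odd .
\]
These are fixed by $\tau$, because
$\tau(x_1\cdots x_k)=(-1)^{k(k-1)/2}x_k\cdots x_1$ and $(-1)^{k(k-1)/2}$ is the
sign of the order-reversing permutation. Hence $\tau(u)\equiv u\pmod J$ for all
$u\in U$.

The elements $\tau(a)$ and $b$ commute with $\G_\even$, so
$J\tau(a)\subseteq J$ and $bJ\subseteq J$. Therefore
\[
ab\equiv\tau(ab)=-\tau(b)\tau(a)\equiv-b\,\tau(a)\equiv-ba\pmod J .
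\]
Since $a$ and $b$ commute with $\G_\even$, they preserve $L^{\G_\even}$. For
$v\in L^{\G_\even}$ we have $Jv\subseteq\G_\even L$, and so
$(ab+ba)v\in L^{\G_\even}\cap\G_\even L=0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:sch} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two formulations are equivalent by complete reducibility. Let $L$ be a
finite-dimensional irreducible $\G$-module with $L^{\G_\even}\ne0$. We must
show that $L$ is trivial.

By Lemma \ref{lem:gelfand}, the $c_r$ with $r$ odd act on $L^{\G_\even}$ as
anticommuting operators of square zero. Let $W$ be a minimal non-zero graded
subspace of $L^{\G_\even}$ stable under all of them. The kernel of each one on
$W$ is non-zero, graded and stable, so it equals $W$. We may thus choose a
homogeneous vector $v\neq0$ with
\begin{equation}\label{eq:v}
\G_\even v=0,\qquad c_rv=0\quad\text{for all odd }r.
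\end{equation}

Set $F_0=0$, and for $k\ge1$ set
\[
F_k=\operatorname{span}\{x_1\cdots x_jv\mid 1\le j\le k,\
x_1,\dots,x_j\in\G_\odd\}.
\]
Note that $j=0$ is excluded. Each $F_k$ is graded and $\G_\even$-stable, and
$\G_\odd F_k\subseteq F_{k+1}$. Hence $F=\bigcup_kF_k$ is a $\G$-submodule of
$L$. For $k\ge1$ we have a surjection of $\G_\even$-modules
\[
\Lambda^k\G_\odd\longrightarrow F_k/F_{k-1},\qquad
x_1\wedge\cdots\wedge x_k\longmapsto x_1\cdots x_kv+F_{k-1}.
\]
It is well defined because $x_ix_{i+1}+x_{i+1}x_i\in\G_\even$, which gives
\[
x_1\cdots x_{i-1}(x_ix_{i+1}+x_{i+1}x_i)x_{i+2}\cdots x_kv\in F_{k-2}
\qquad(1\le i<k).
\]
By Lemma \ref{lem:inv} and complete reducibility, $(F_k/F_{k-1})^{\G_\even}$ is
spanned by the classes of vectors $c_{r_1}\cdots c_{r_s}v$ with $s\ge1$ and all
$r_j$ odd. These vectors vanish by \eqref{eq:v}. By induction on $k$ we get
$F_k^{\G_\even}=0$ for all $k$, and so $v\notin F$. As $L$ is irreducible,
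$F=0$. Thus $\G_\odd v=0$, and $L=\C v$ is trivial.
\end{proof}

The remaining step is the reduction of \cite[Propositions 3.2 and 3.4]{Ch},
which we carry out without Verma modules.

\begin{proof}[Proof of Theorem \ref{thm:sch}]
Given a weight $\mu\neq0$, choose $i$ with $\mu(e_{ii})\ne0$. The odd operator
$\bar e_{ii}$ preserves $L_\mu$ and squares to $\mu(e_{ii})$ there, so the even
and odd parts of $L_\mu$ have the same dimension. Hence
$\ch L_\even-\ch L_\odd=me^0$ for some $m\in\Z$. The characters of the
finite-dimensional irreducible $\G_\even$-modules are linearly independent, and
$e^0$ is the character of the trivial one. Therefore
\[
m=\dim(L_\even)^{\G_\even}-\dim(L_\odd)^{\G_\even},
\]
which is zero by Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
By the PBW theorem, a $\G_\even$-invariant vector generates a
finite-dimensional $\G$-module. So $L^{\G_\even}=0$ for every non-trivial
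irreducible $\G$-module $L$, of any dimension. An infinite-dimensional
irreducible highest weight module can nevertheless have trivial
$\G_\even$-composition factors \cite[Remark 3.8]{Ch}, and we make no claim
about Conjecture \ref{conj} for infinite-dimensional modules.
\end{rem}

\end{document}
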